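\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}

\title[Free minimal actions of entropy zero]{A free minimal action of entropy zero with a non-classifiable crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
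We construct a free minimal action of the metabelian group $\Z/2\wr\Z^2$ on a locally compact space which preserves a probability measure and has topological entropy zero, and hence mean dimension zero, but whose crossed product is not $\cZ$-stable.

The action has neither the small boundary property nor the uniform Rokhlin property, and its one-point compactification embeds in no cubical shift. Thus the theorems of Lindenstrauss and of Elliott and Niu on minimal systems of mean dimension zero do not extend to free minimal actions of amenable groups on locally compact spaces.
\end{abstract}

\section{Introduction}

\noindent Matui and R\o rdam showed in \cite{MR} that Ellis' theory of universal minimal actions has a locally compact counterpart, and that all countable infinite groups act freely and minimally on the non-compact locally compact Cantor set. One reason for studying such actions, here and in the earlier paper \cite{KMR}, is that their crossed products are simple $C^*$-algebras, which are nuclear when the group is amenable. One would like to know when they fall within the Elliott classification. The issue is whether they absorb the Jiang--Su algebra $\cZ$.

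In low dimension this is now understood. Glasner and Liu, \cite{GL}, proved $\cZ$-stability for all free minimal actions of infinite amenable groups on finite-dimensional compact metrizable spaces. The theorem of Elek and Tim\'ar, \cite{ET}, covers the non-compact Cantor set as well, by restriction to a compact-open subset. In infinite dimension $\cZ$-stability can fail, as shown by Giol and Kerr, \cite{GK}, and mean dimension is expected to be the only obstruction. For $G=\Z$, Lindenstrauss, \cite{Lin}, proved that an infinite compact minimal system of mean dimension zero has the small boundary property and embeds in a cubical shift $([0,1]^d)^G$, and Elliott and Niu, \cite{EN}, proved that its crossed product is $\cZ$-stable. These results were extended to free minimal actions of $\Z^k$ in \cite{GLT} and \cite{Niu1,Niu2}. For general amenable groups such conclusions are known under additional hypotheses, notably Niu's uniform Rokhlin property, see \cite{Niu1,Nar,GutLiu} and the survey \cite{Gar}.

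We prove that all three conclusions, and the uniform Rokhlin property itself, fail for free minimal actions on locally compact spaces (Theorem~\ref{thm:main}). The group is $G=\Z/2\wr\Z^2$. The one-point compactification $X^+$ of our $G$-space is a compact metrizable system with one fixed point, in which every other orbit is free and dense. It has topological entropy zero, which is much stronger than mean dimension zero. This is not caused by orbits spending all their time near infinity, since $X$ carries invariant probability measures. Nevertheless, the Rokhlin lemma fails already for a single involution in $G$, and the Cuntz semigroup of $C_0(X)\rtimes G$ does not have $n$-comparison for any $n$. We do not settle the corresponding problem for compact minimal systems, see Question~\ref{q1}.

Let us explain where non-compactness enters. A free involution on a compact space admits an odd map into a finite-dimensional sphere. On a locally compact space this holds only on each compact subset. The points of our space are configurations on $G$, whose entries are vectors that witness freeness. These vectors are allowed to fade out on large regions, provided that witnesses of much larger dimension remain at a larger scale. This produces families of configurations that are so highly connected that a Borsuk--Ulam argument applies (Section~\ref{sec:family}). As a result, no map into a finite-dimensional space can detect that the action is free.

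The main difficulty is to reconcile fading with minimality, which requires that every pattern occur within bounded distance of each entry of a given size. A region therefore cannot fade all at once. It has to retreat along a connected network which has not yet faded (Lemma~\ref{lm:support}). We use the base group $\Z^2$ to make room for this network.

Several ingredients are borrowed. Minimality is obtained from nested blocks containing dense lists of patterns, as in Lindenstrauss and Weiss, \cite{LW}. Recording only a sparse set of lamps is the idea behind Joseph's minimal Cantor actions of wreath products that are topologically free but not essentially free, \cite{Jos}. Euler classes were used to obstruct comparison by Villadsen, \cite{Vil}, and in crossed products in \cite{GK}. Borsuk--Ulam theorems were used by Tsukamoto, Tsutaya and Yoshinaga, \cite{TTY}, and by Dranishnikov and Levin, \cite{DL}, to construct free non-minimal $\Z$-actions without markers, respectively, without embeddings in cubical shifts.

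\section{Preliminaries} \label{sec:prelim}

\noindent Throughout, $A=\bigoplus_{\Z^2}\Z/2$, written additively, with basis $\{s_i\}_{i\in\Z^2}$. The coordinates of $a\in A$ are denoted by $a_i$, and $A_I$ is the span of $\{s_i\mid i\in I\}$. Let $G=A\rtimes\Z^2$, where $t^ct^{c'}=t^{c+c'}$ and $t^cat^{-c}=\sigma^ca$ with $\sigma^cs_i=s_{i+c}$. Put $s=s_0$, and let $e$ be the neutral element.

Each element of $G$ is uniquely of the form $[i,a]:=t^{-i}a$, and we call $i$ its \emph{position}. We have
\begin{equation} \label{eq:mult}
[i,a][c,b]=[i+c,\sigma^ca+b],\qquad s[i,a]=[i,a+s_i]=[i,a]s_i,
\end{equation}
and $t^c[i,a]=[i-c,a]$. A subset of $G$ lies \emph{over} $I\subseteq\Z^2$ if the positions of its elements belong to $I$. For finite $I$, a \emph{tile over $I$} is a set
$$\{[i,a]\mid i\in I,\ a\in b+A_I\},\qquad b\in A,$$
and $T(I)$ denotes the tile with $b=0$. Right translates of tiles are tiles. By \eqref{eq:mult}, for each finite $F\subseteq G$ there is $R$ with the following property: if $g$ belongs to a tile over $I$, and its position has distance more than $R$ from $\Z^2\setminus I$, then $Fg$ is contained in the same tile. In particular, the sets $T([0,L)^2)$ form a left F\o lner sequence. We use the supremum norm on $\Z^2$ and on $\R^n$ unless otherwise stated.

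Topological entropy does not increase when passing to a factor, and a system of finite entropy has mean dimension zero, \cite{LW}. A $G$-space has the \emph{small boundary property} if it has a basis of open sets whose boundaries are null for all invariant probability measures. It has the \emph{uniform Rokhlin property} if, for each $\ep>0$ and each finite $F\subseteq G$, there are finitely many open sets $U_j$ and $(F,\ep)$-invariant finite sets $S_j\subseteq G$ such that the sets $g.U_j$, $g\in S_j$, are pairwise disjoint and their union has measure at least $1-\ep$ for all invariant probability measures.

We write $\langle x\rangle$ for the Cuntz class of a positive element $x$ in a $C^*$-algebra. The Cuntz semigroup has \emph{$n$-comparison} if $\alpha\le\beta_0+\dots+\beta_n$ whenever for each $j$ there is $k$ with $(k+1)\alpha\le k\beta_j$. A $\cZ$-stable $C^*$-algebra has $0$-comparison, \cite{Ror}, and a $C^*$-algebra of nuclear dimension at most $n$ has $n$-comparison, \cite{Rob}.

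We need the following Borsuk--Ulam theorem for products. The proof uses the method of Fadell and Husseini, \cite{FH}.

\begin{lemma} \label{lm:BU}
Let $\Gamma$ be a finite elementary abelian $2$-group with subgroups $E_0\supseteq E_1\supseteq\dots\supseteq E_n=0$. Let $V$ be a finite-dimensional real representation of $\Gamma$ with $V^\Gamma=0$, and put $d_k=\dim V^{E_k}$. For each $k$ let $Z_k$ be a non-empty $(d_k-1)$-connected $\Gamma$-manifold on which $E_k$ acts trivially. Then each continuous $\Gamma$-map $Z_0\times\dots\times Z_n\to V$ has a zero.
\end{lemma}

\begin{proof}
We use Borel cohomology with coefficients in $\Z/2$. We show by induction that the Euler class $\mathrm e(V^{E_k})$ is non-zero in $H^{d_k}_{\Gamma/E_k}(Z_0\times\dots\times Z_k)$. For $k=n$ this rules out a nowhere vanishing $\Gamma$-map. The induction starts at $k=-1$, with $E_{-1}=\Gamma$, a one-point space, and the class $1$.

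Put $Z'=Z_0\times\dots\times Z_{k-1}$ and $D=E_{k-1}/E_k$. Then $\Gamma/E_k\cong\Gamma/E_{k-1}\times D$, and $D$ acts trivially on $Z'$, so
$$H^*_{\Gamma/E_k}(Z')=H^*_{\Gamma/E_{k-1}}(Z')\otimes H^*(BD).$$
Write $V^{E_k}=V^{E_{k-1}}\oplus V'$. The restriction of $V'$ to $D$ is a sum of non-trivial characters, so its Euler class $\alpha$ is non-zero in the polynomial ring $H^*(BD)$. The component of $\mathrm e(V^{E_k})=\mathrm e(V^{E_{k-1}})\,\mathrm e(V')$ of highest degree in the second tensor factor is $\mathrm e(V^{E_{k-1}})\otimes\alpha\ne0$. Finally, the Borel construction of $Z'\times Z_k$ fibres over that of $Z'$ with $(d_k-1)$-connected fibre, so the induced map on cohomology is injective in degree $d_k$.
\end{proof}

\section{The construction of the $G$-space} \label{sec:construction}

\noindent We shall inductively choose integers $q_k\ge6\cdot2^{k+2}$, $k\ge1$. Put
$$\ell_0=1,\quad \ell_k=q_k\ell_{k-1},\quad I_k=[0,\ell_k)^2,\quad T_k=T(I_k),\quad n_k=(k+1)2^{k+2}|T_k|.$$
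A \emph{$k$-square} is a set $I_k+c$ with $c\in\ell_k\Z^2$, and a \emph{$k$-tile} is a tile over a $k$-square. Each $k$-tile $\tau$ is equal to $T_kh_\tau$ for a unique $h_\tau=[c,b]$ such that $b$ vanishes on $I_k+c$.

A $k$-square is an array of $(k-1)$-squares, indexed by $(m,n)\in[0,q_k)^2$. Those on the border of the array are called \emph{frame} squares. Among the others, those with $n=1$ are \emph{catalogue} squares, those with $n=q_k-2$ are \emph{blank}, and the rest are \emph{ordinary}. We use the same names for the tiles over them. The proportion of squares that are not ordinary is at most $6/q_k\le2^{-k-2}$.

Let $R_k\subseteq\Z^2$ be the union of all frame and catalogue $(k-1)$-squares. Let $P_k$ be the set of points in blank $(k-1)$-squares that do not belong to $R_1\cup\dots\cup R_k$. Both sets are $\ell_k\Z^2$-periodic. By descending through ordinary squares we find a point of $P_k$ in each blank $(k-1)$-square, so
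\begin{equation} \label{eq:P}
|P_k\cap I_k|\ge q_k-2.
\end{equation}

List the non-blank squares of the array as $\gamma_1,\dots,\gamma_J$, with the frame squares first, then the catalogue squares, and then the ordinary ones, each kind in order of non-decreasing $m+n$. Then $\gamma_1$ is the lower left corner, and:
\begin{itemize}
\item[($*$)] Each $\gamma_j$ with $j\ge2$ has a left or lower neighbour $\gamma_{j'}$ with $j'<j$, such that either $\gamma_{j'}$ is a frame square, or $\gamma_j$ and $\gamma_{j'}$ are both ordinary.
\end{itemize}
Define $\varphi_j\colon[0,1]\to[0,1]$ by $\varphi_j(\theta)=\min\{1,\max\{0,J\theta-j+1\}\}$. Then $\varphi_j(0)=0$, $\varphi_j(1)=1$, and
\begin{equation} \label{eq:ramp}
\varphi_j(\theta)>0\implies\varphi_{j'}(\theta')=1\quad\text{for all }j'<j\text{ and }\theta'\ge\theta.
\end{equation}

Our alphabet is $K=\prod_{k\ge1}K_k$, where
$$K_k=\Z^2/\ell_k\Z^2\;\times\;\Z/2\;\times\;[-1,1]^{n_k}.$$
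We refer to the three entries as the \emph{address}, the \emph{bit} and the \emph{vector} of level $k$, and we denote the projection onto the last of them by $\vv_k$.

We now define compact spaces $\Omega_k$ of \emph{templates}, and \emph{patterns}
$$w(\omega,\theta)\colon T_k\to K_1\times\dots\times K_k$$
that depend continuously on $\omega\in\Omega_k$ and on an \emph{amplitude} $\theta\in[0,1]$. The compact set of all these patterns is denoted by $W_k$ and is given the supremum metric, with the discrete metric on addresses and bits. The spaces $\Omega_0$ and $W_0$ consist of one point.

Suppose that level $k-1$ has been constructed. Choose $q_k\ge6\cdot2^{k+2}$ so large that $W_{k-1}$ contains a $1/k$-dense family
\begin{equation} \label{eq:net}
w(\omega^{(m)},\theta^{(m)}),\qquad 1\le m\le q_k-2.
\end{equation}

\begin{definition} \label{def:template}
A template $\omega\in\Omega_k$ consists of vectors $u_i\in[-1,1]^{n_k}$, $i\in I_k$, and of a template $\omega_\tau\in\Omega_{k-1}$ for each ordinary $(k-1)$-tile $\tau\subseteq T_k$, subject to
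\begin{equation} \label{eq:inv}
\omega_{\tau b}=\omega_\tau\quad\text{for all }b\in A_{P_k\cap I_k}.
\end{equation}
Put $\rho(\omega)=\min_i\|u_i\|$. For a catalogue tile $\tau$ in column $m$ put $\omega_\tau=\omega^{(m)}$, and for a frame or blank tile put $\omega_\tau=\omega^{(1)}$.

Let $\theta\in[0,1]$. Put $\theta_\tau=0$ if $\tau$ is blank, and for $\tau$ over $\gamma_j$ put
$$\theta_\tau=\begin{cases}
\varphi_j(\theta), & \tau\text{ is a frame tile},\\
\theta^{(m)}\varphi_j(\theta), & \tau\text{ is a catalogue tile in column }m,\\
\varphi_j(\min\{\theta,\rho(\omega)\}), & \tau\text{ is ordinary}.
\end{cases}$$
The $k$th component of $w(\omega,\theta)$ at $[i,a]\in T_k$ is
\begin{equation} \label{eq:pattern}
\big(i\bmod\ell_k,\;\;1_{R_k}(i)\,a_i,\;\;(-1)^{a_i}\theta u_i\big).
\end{equation}
Its first $k-1$ components at $gh_\tau$, where $g\in T_{k-1}$, are $w(\omega_\tau,\theta_\tau)(g)$.
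\end{definition}

\noindent By iteration, $(\omega,\theta)$ assigns a template and an amplitude to each $m$-tile in $T_k$, for all $m\le k$. If an $m$-tile has amplitude zero, then so have all smaller tiles in it, and all vectors of level at most $m$ vanish on it. The addresses and bits of every level are given by the formula in \eqref{eq:pattern} for that level. In particular they do not depend on $(\omega,\theta)$.

\begin{lemma} \label{lm:support}
Let $(\omega,\theta)\in\Omega_k\times[0,1]$, let $m\le k$, and let $[i,a]\in T_k$ with $i\notin I_m$. Suppose that the $m$-tile containing $[i,a]$ has positive amplitude. Then, for some $v\in\{(1,0),(0,1)\}$, the element $[i-\ell_mv,a]$ belongs to an $m$-tile in $T_k$ of amplitude $1$.
\end{lemma}

\begin{proof}
We use downward induction on $m$, the case $m=k$ being vacuous. The $(m+1)$-tile containing $[i,a]$ has positive amplitude. Let $\gamma_j$ be the square in the corresponding array that contains $i$. If $j\ge2$, then the claim follows from ($*$) and \eqref{eq:ramp}.

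If $j=1$, then $i\notin I_{m+1}$. By induction, some $[i-\ell_{m+1}v,a]$ belongs to an $(m+1)$-tile of amplitude $1$. This tile contains $[i-\ell_mv,a]$ in one of its frame tiles, and these all have amplitude $1$.
\end{proof}

\noindent Let $G$ act on $K^G$ by $(h.y)(g)=y(gh)$. For $y\in K^G$, let $[y]_k$ be the restriction to $T_k$ of the first $k$ components of $y$.

\begin{definition} \label{def:X}
Let $Y$ be the set of those $y\in K^G$ for which there are $k_\nu\to\infty$, $w_\nu\in W_{k_\nu}$ and $h_\nu\in G$ such that, for each $g\in G$, we have $gh_\nu\in T_{k_\nu}$ eventually and $w_\nu(gh_\nu)\to y(g)$ in each component. Put
$$X=\{y\in Y\mid\vv_k(y(g))\ne0\text{ for some }k\text{ and some }g\in G\}.$$
\end{definition}

\noindent The set $Y$ is invariant, and it is closed by a diagonal argument. The set $X$ is open and invariant in $Y$, so it is a second countable locally compact $G$-space. Note that, in Definition~\ref{def:X}, the distance from the position of $h_\nu$ to the complement of $I_{k_\nu}$ tends to infinity.

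\begin{lemma} \label{lm:structure}
Let $k\ge1$.
\begin{enumerate}
\item For each $y\in Y$ there is $c_k\in\Z^2$ such that the address of level $k$ at $[i,a]$ is $i+c_k$, and the bit of level $k$ is $1_{R_k}(i+c_k)(a_i+\epsilon_i)$, where $\epsilon_i$ does not depend on $a$. Moreover, $c_{k+1}\equiv c_k\bmod\ell_k$, and
$$\vv_k(y(sg))=-\vv_k(y(g)),\qquad g\in G.$$
\item Let $y$ and $c_k$ be as in {\rm(i)}, and let $I$ be a $k$-square. Each tile over $I-c_k$ is equal to $T_kh$ for some $h\in G$ with $[h.y]_k\in W_k$.
\item For each $\omega\in\Omega_k$ there is $y\in Y$ with $[y]_k=w(\omega,1)$.
\item The sets $X$ and $Y\setminus X$ are non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:mult} and \eqref{eq:pattern} by passing to the limit.

(ii). Let $\tau$ be such a tile, and take $w_\nu$ and $h_\nu$ as in Definition~\ref{def:X}. For large $\nu$ the set $\tau_\nu=\tau h_\nu$ is a $k$-tile in $T_{k_\nu}$. The elements $h_{\tau_\nu}h_\nu^{-1}$ belong to the finite set $\tau$, so along a subsequence they are equal to a fixed $h$. Then $\tau=T_kh$, and $[h.y]_k$ is a limit of elements of $W_k$.

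(iii). Put $\omega_k=\omega$ and $h_k=e$. Given $\omega_m$ and $h_m$, let $\omega_{m+1}$ have all its vectors of norm $1$ and the template $\omega_m$ on all its ordinary tiles. Choose an ordinary $m$-tile $\tau\subseteq T_{m+1}$, and put $h_{m+1}=h_mh_\tau$. The position of $h_{m+1}$ has distance at least $\ell_m$ from the complement of $I_{m+1}$. Hence, for each $g$, we have $gh_m\in T_m$ eventually, and each component of $w(\omega_m,1)(gh_m)$ is eventually constant. The limit is the desired point.

(iv). Part (iii) gives points in $X$, and the same construction with amplitude $0$ gives a point in $Y\setminus X$.
\end{proof}

\section{Freeness, minimality and entropy} \label{sec:properties}

\begin{proposition} \label{prop:free}
The action of $G$ on $X$ is free.
\end{proposition}

\begin{proof}
Suppose that $[c,b]\ne e$ fixes $y\in X$. The addresses show that $c\in\ell_k\Z^2$ for all $k$, so $c=0$. Choose $i$ with $b_i=1$. The bits at $[i,0]$ and $[i,b]$ agree, so $i+c_k\notin R_k$ for all $k$.

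Choose $j$ and $[i_0,a]$ with $\vv_j(y([i_0,a]))\ne0$. Take $k>j$ so large that $i_0$ and the support of $b$ lie within distance $\ell_{k-2}$ of $i$. Since $i+c_k\notin R_{k-1}$, these points all belong to a single $(k-1)$-square after translation by $c_k$. Since $i+c_k\notin R_k$, this square is ordinary or blank.

Let $T_kh$ be the tile from Lemma~\ref{lm:structure}~(ii) that contains $[i_0,a]$, and write $[h.y]_k=w(\omega,\theta)$. The $(k-1)$-tile containing $[i_0,a]h^{-1}$ has positive amplitude. It must therefore be ordinary, and $\theta$ and $\rho(\omega)$ are positive. As $[i,a]$ and $[i,a+b]$ belong to $T_kh$, it follows from \eqref{eq:pattern} that
$$\vv_k(y([i,a+b]))=-\vv_k(y([i,a]))\ne0.$$
This contradicts $b.y=y$.
\end{proof}

\begin{proposition} \label{prop:minimal}
The orbit of each $y\in X$ is dense in $Y$. In particular, $X$ is minimal and non-compact.
\end{proposition}

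\begin{proof}
Choose $j$ and $g$ with $\vv_j(y(g))\ne0$, take $w_\nu$ and $h_\nu$ as in Definition~\ref{def:X}, and choose a template and an amplitude for each $w_\nu$. Fix $m\ge j$. For large $\nu$, the $m$-tile containing $gh_\nu$ has positive amplitude, and the position of $gh_\nu$ is not in $I_m$. By Lemma~\ref{lm:support} we can write
$$t^{\ell_mv}gh_\nu=g'h_{\tau_\nu},$$
where $g'\in T_m$ and $\tau_\nu$ is an $m$-tile of amplitude $1$. Pass to a subsequence along which $v$ and $g'$ are constant, and put $h=(g')^{-1}t^{\ell_mv}g$. Then $hh_\nu=h_{\tau_\nu}$. By compactness of $\Omega_m$, it follows that $[h.y]_m=w(\omega,1)$ for some $\omega\in\Omega_m$.

The catalogue tiles of $w(\omega,1)$ carry all the patterns from \eqref{eq:net}. Hence $\{[y']_{m-1}\mid y'\in G.y\}$ contains a $1/m$-dense subset of $W_{m-1}$, for each $m\ge j$.

Now let $y''\in Y$ be obtained from $k''_\nu$, $w''_\nu$ and $h''_\nu$. For large $\nu$ choose $y'_\nu\in G.y$ such that $[y'_\nu]_{k''_\nu}$ is within $1/k''_\nu$ of $w''_\nu$. Then $h''_\nu.y'_\nu\to y''$. The last claim follows from Lemma~\ref{lm:structure}~(iv).
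\end{proof}

\begin{proposition} \label{prop:entropy}
The $G$-spaces $Y$ and $X^+$ have topological entropy zero.
\end{proposition}

\begin{proof}
Since $X^+$ is a factor of $Y$, it suffices to consider $Y$. The group $A_{P_k\cap I_k}$ acts freely on the set of non-blank $(k-1)$-tiles in $T_k$, and $(\omega_\tau,\theta_\tau)$ is constant on its orbits by \eqref{eq:inv}. The blank tiles all carry one fixed pattern. By \eqref{eq:P} and \eqref{eq:net}, the first $k-1$ components of the elements of $W_k$ can therefore be approximated within $1/k$ by $M_k$ functions, where
$$\log M_k\le2^{2-q_k}\,|T_k|\,\log q_k.$$

Let $\mathcal U$ be an open cover of $Y$. There are a finite set $F\subseteq G$, an integer $j$ and $\eta>0$ with the following property: any set of points whose first $j$ components on $F$ are within $\eta$ of a given function lies in a member of $\mathcal U$. Take $k>\max\{j,1/\eta\}$, put $B=T([0,L)^2)$, and let $L\to\infty$.

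We count the approximations within $\eta$ needed for the first $j$ components on $FB$ of the points $y\in Y$. There are $\ell_k^2$ choices for $c_k$ modulo $\ell_k$. The tiles from Lemma~\ref{lm:structure}~(ii) that lie in $B$ cover all but $o(|B|)$ elements of $FB$, and each remaining element contributes a bounded factor. There are at most $|B|/|T_k|$ such tiles. For each of them there are $2^{\ell_k^2}$ choices of $h$ and $M_k$ choices of an approximating function. The entropy of $\mathcal U$ is thus at most
$$\frac{\ell_k^2\log2+\log M_k}{|T_k|}\;\le\;2^{-\ell_k^2}\log2+2^{2-q_k}\log q_k,$$
which tends to zero as $k\to\infty$.
\end{proof}

\section{Highly connected families of patterns} \label{sec:family}

\noindent For $r\ge1$, let $1_r\in C(Y)$ be the indicator function of the set of those $y$ for which the address of level $r$ at $e$ belongs to $P_r$. Put
$$\chi_r(y)=1_r(y)\,\|\vv_r(y(e))\|.$$
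Both functions are invariant under $s$, and $\chi_r\in C_0(X)$.

In this section we fix $N>r$. Put $O_N=I_N$, and let $O_{k-1}$ be the union of the ordinary $(k-1)$-squares in $O_k$. Then
\begin{equation} \label{eq:O}
|O_k|\ge(1-2^{-k-2})\,|I_N|.
\end{equation}
Let $E_k$ be the span of those $s_i$ for which $i\in I_N\setminus(O_k\cup R_1\cup\dots\cup R_N)$. Then $E_0\supseteq E_1\supseteq\dots\supseteq E_N=0$, and these groups act freely on $T_N$ by right translation. Since $O_k$ is disjoint from $R_j$ for $j>k$, we have
\begin{equation} \label{eq:E}
A_{P_k\cap O_k}\subseteq E_{k-1}.
\end{equation}

For $r\le k\le N$, let $U_k$ be the vector space of those functions
$$u\colon\{[i,a]\in T_N\mid i\in O_k\}\to\R^{n_k}$$
that satisfy $u([i,a+b])=(-1)^{b_i}u([i,a])$ for all $b\in A_I+E_k$, where $I$ is the $k$-square containing $i$. Call the sets $\{[i,a+b]\mid b\in A_I+E_k\}$ \emph{cells}. Then $U_k$ is a sum of copies of $\R^{n_k}$, one for each cell. The group $E_0$ acts on $U_k$ by $(b.u)(g)=u(gb)$, and $E_k$ acts trivially. Put
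$$\beta_k=\Big\lfloor\frac{2^{-k-2}\,|T_N|}{|T_k|\,|E_k|}\Big\rfloor.$$
By \eqref{eq:O} there are more than $\beta_k$ cells. Let $Z_k$ be the set of those $u\in U_k$ that vanish on at most $\beta_k$ cells, and put $Z=Z_r\times\dots\times Z_N$.

\begin{lemma} \label{lm:connected}
The manifold $Z_k$ is $(d-1)$-connected for all $d\le k\,|T_N|/|E_k|$.
\end{lemma}

\begin{proof}
Its complement in $U_k$ is a finite union of linear subspaces of codimension $c=(\beta_k+1)n_k$. By general position, $Z_k$ is $(c-2)$-connected. The choice of $n_k$ gives $c\ge(k+1)|T_N|/|E_k|\ge d+1$.
\end{proof}

\noindent Let $S$ be the set of elements of $T_N$ with position in $P_r$, and let $S'$ be the set of those with position in $P_r\cap O_r$. All $r$-tiles in $T_N$ contain the same number of elements of $S$. Hence $|S\setminus S'|\le2^{-r-2}|S|$. By \eqref{eq:mult} and \eqref{eq:E},
\begin{equation} \label{eq:s}
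sg\in gE_{r-1}\quad\text{for all }g\in S'.
\end{equation}

\begin{lemma} \label{lm:family}
There is a continuous map $Z\to W_N$, $z\mapsto w_z$, such that for all $z\in Z$:
\begin{enumerate}
\item $w_z=[y_z]_N$ for some $y_z\in Y$.
\item $w_{b.z}(g)=w_z(gb)$ for all $b\in E_0$ and $g\in T_N$.
\item $\chi_r(g.y_z)=1$ for at least $\frac58|S|$ elements $g\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in Z_k$, list the norms of $u$ on the cells in non-decreasing order, and let $\kappa(u)>0$ be the entry number $\beta_k+1$. Put
$$\bar u(g)=u(g)/\max\{\|u(g)\|,\kappa(u)\}.$$
The map $u\mapsto\bar u$ is continuous and equivariant. The function $\bar u$ takes values in $[-1,1]^{n_k}$, and it has norm $1$ on all but at most $\beta_k$ cells.

Let $z=(u_r,\dots,u_N)$, and put $\bar u_k=0$ for $k<r$. By induction on $k$ we associate a template $\omega_\tau\in\Omega_k$ to each $k$-tile $\tau\subseteq T_N$ over $O_k$. Its vectors are $\bar u_k([i,0]h_\tau)$, $i\in I_k$, and its templates of level $k-1$ are those associated to the ordinary $(k-1)$-tiles in $\tau$. Condition \eqref{eq:inv} follows from \eqref{eq:E}, because $E_{k-1}$ fixes $\bar u_j$ for all $j<k$. Put $w_z=w(\omega_{T_N},1)$. Then (i) holds by Lemma~\ref{lm:structure}~(iii).

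(ii). The addresses and bits agree, since $b$ vanishes on $R_1\cup\dots\cup R_N$. Consider a tile $\tau$ whose ancestors all lie over the respective sets $O_j$. Its amplitude depends only on its square and on the values of $\rho$ on these ancestors. So the amplitude of $\tau$ for $b.z$ equals the amplitude of $\tau b$ for $z$.

If $g$ lies in a $k$-tile $\tau$ over $O_k$, then $\vv_k(w_z(g))=\theta_\tau\bar u_k(g)$, and the claim for this vector follows. Otherwise, for some $j>k$, the element $g$ lies in a non-ordinary $(j-1)$-tile $\tau$ over $O_j$. If $\tau$ is blank, then both vectors vanish. If not, then the template of $\tau$ depends only on its square, and $b$ vanishes on this square. Hence $h_{\tau b}=h_\tau b$, and the claim follows again.

(iii). A cell of level $k$ meets $|E_k|$ of the $k$-tiles. So the $k$-tiles over $O_k$ with $\rho<1$ contain at most $\beta_k|E_k||T_k|\le2^{-k-2}|T_N|$ elements. Sum over $k\ge r$ and use \eqref{eq:O}. We find that a proportion of at least $1-\frac14-\frac18$ of the $r$-tiles lie over $O_r$ and have $\rho=1$, as do all their ancestors. Such a tile has amplitude $1$, so $\|\vv_r(w_z(g))\|=1$ on it.
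\end{proof}

\noindent We do not claim that $y_z$ depends continuously on $z$, and this will not be needed. Call a continuous function on $Y$ \emph{local} if it is a continuous function of finitely many components of $y(g)$ for finitely many $g$. The local functions are dense, by the Stone--Weierstrass theorem. Let $T_N^\circ$ be the set of those elements of $T_N$ whose position has distance at least $\ell_{N-1}/2$ from the complement of $I_N$. Suppose that $f$ is local, that $F\subseteq G$ is finite, and that $N$ is large enough. Then $FS'\subseteq T_N^\circ$, and for $g\in T_N^\circ$ the value $f(g.y_z)$ is determined by $w_z$. It is therefore continuous in $z$, and
\begin{equation} \label{eq:local}
f(g.y_{b.z})=f(gb.y_z),\qquad g\in T_N^\circ,\ b\in E_0.
\end{equation}

\section{Rokhlin towers, small boundaries and embeddings} \label{sec:dynamics}

\noindent The next proposition says that, as far as a given map into $\R^r$ can tell, the involution $s$ fixes a set of positive measure.

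\begin{proposition} \label{prop:invisible}
Let $r\ge1$, and put $\delta_r=|P_r\cap I_r|/(2|I_r|)$. For each continuous function $f\colon Y\to\R^r$ there is a $G$-invariant probability measure $\mu$ on $X$ such that
$$\mu\big(\{y\mid\chi_r(y)=1,\ f(gs.y)=f(g.y)\text{ for all }g\in G\}\big)\ge\delta_r.$$
\end{proposition}

\begin{proof}
For a finite set $F\subseteq G$ and $\ep>0$, let $D(F,\ep)$ be the compact set of those $y$ for which $\chi_r(y)=1$ and $\|f(gs.y)-f(g.y)\|\le2\ep$ for all $g\in F$. Choose a local function $f'$ within $\ep$ of $f$, and let $N$ be large.

Put $\Gamma=E_{r-1}$. Let $V$ be the space of functions $T_N^\circ\to\R^r$ modulo those that are invariant under right translation by $\Gamma$. Then $V^\Gamma=0$ and $\dim V^{E_k}\le r|T_N|/|E_k|$ for $r\le k\le N$. By \eqref{eq:local}, the map that sends $z$ to the class of $g\mapsto f'(g.y_z)$ is a continuous $\Gamma$-map $Z\to V$. It has a zero $z$, by Lemmas~\ref{lm:BU} and \ref{lm:connected}. It follows from \eqref{eq:s} that
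$$f'(gsg_0.y_z)=f'(gg_0.y_z),\qquad g\in F,\ g_0\in S'.$$
By Lemma~\ref{lm:family}~(iii), we conclude that $g_0.y_z\in D(F,\ep)$ for at least $\delta_r|T_N|$ elements $g_0\in T_N$.

Take a weak$^*$ limit point, as $N\to\infty$, of the averages over $g_0\in T_N$ of the point masses at $g_0.y_z$. This is an invariant probability measure on $Y$ that gives $D(F,\ep)$ mass at least $\delta_r$. Now let $F$ increase to $G$ and let $\ep$ decrease to $0$. A further limit point gives mass at least $\delta_r$ to each $D(F,\ep)$, and hence to their intersection. Restrict this measure to $X$ and normalize it.
\end{proof}

\begin{corollary} \label{cor:Rokhlin}
Let $C$ be the compact set $\{y\in X\mid\chi_1(y)=1\}$. For each open set $U\subseteq X$ with $U\cap s.U=\emptyset$ there is an invariant probability measure $\mu$ on $X$ such that
$$\mu\big(C\setminus(U\cup s.U)\big)\ge\delta_1>0.$$
Hence $X$ has neither the uniform Rokhlin property nor the small boundary property.
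\end{corollary}

\begin{proof}
Let $f(y)$ be the distance from $y$ to $Y\setminus U$. Then $f(s.y)\ne f(y)$ for all $y\in U\cup s.U$, and the first claim follows from Proposition~\ref{prop:invisible}.

Suppose that $U_j$ and $S_j$ are as in the definition of the uniform Rokhlin property, with $s\in F$. Choose one element $g$ from each pair $\{g,sg\}\subseteq S_j$, and let $U$ be the union of the corresponding sets $g.U_j$. For small $\ep$ this contradicts the first claim.

If $X$ had the small boundary property, then we could cover $C$ by open sets $U_1,\dots,U_n$ with null boundaries such that $U_j\cap s.U_j=\emptyset$. The set
$$U=\bigcup_{j=1}^n\Big(U_j\setminus\bigcup_{l<j}\big(\overline{U_l}\cup s.\overline{U_l}\big)\Big)$$
would again contradict the first claim.
\end{proof}

\begin{corollary} \label{cor:embedding}
There is no injective continuous $G$-map $X^+\to([0,1]^r)^G$ for any $r\ge1$.
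\end{corollary}

\begin{proof}
Such a map has the form $y\mapsto(f(g.y))_{g\in G}$, where $f$ can be viewed as a continuous function on $Y$. By Proposition~\ref{prop:invisible} it identifies $y$ and $s.y$ for some $y\in X$. These points are distinct by Proposition~\ref{prop:free}.
\end{proof}

\section{The crossed product} \label{sec:Cstar}

\noindent We view $C_0(X)\rtimes G$ as an ideal in $C(Y)\rtimes G$, whose canonical unitaries are denoted by $\lambda_g$. Put $p_\pm=(1\pm\lambda_s)/2$.

\begin{proposition} \label{prop:Cuntz}
Let $m\ge1$ and put $r=2m$. The positive elements $x_\pm=\chi_r\,p_\pm$ in $C_0(X)\rtimes G$ satisfy $k\langle x_+\rangle=k\langle x_-\rangle$ for some $k\ge1$, while $\langle x_+\rangle\not\le m\langle x_-\rangle$.
\end{proposition}

\begin{proof}
Choose $k$ such that $M_k(\C)$ contains anticommuting self-adjoint unitaries $\psi_1,\dots,\psi_{n_r}$. Write $\vv_r(y(e))=(\xi_1,\dots,\xi_{n_r})$, and put
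$$D(y)=\chi_r(y)^{1/2}\Big(\sum_j\xi_j^2\Big)^{-1/2}\sum_j\xi_j\psi_j,$$
with $D(y)=0$ when $\chi_r(y)=0$. Then $D$ is a self-adjoint element of $M_k(C_0(X))$ with $D^2=\chi_r$. It anticommutes with $\lambda_s$ by Lemma~\ref{lm:structure}~(i). So $c=Dp_+$ satisfies $c^*c=1_k\otimes x_+$ and $cc^*=1_k\otimes x_-$, where $1_k$ here is the unit matrix. This proves the first claim.

Suppose that $\langle x_+\rangle\le m\langle x_-\rangle$. Then there are $v_1,\dots,v_m\in C(Y)\rtimes G$, each a finite sum of terms $f\lambda_g$ with $f$ local, such that
\begin{equation} \label{eq:Cuntz}
\Big\|x_+-\sum_{l=1}^mv_l^*x_-v_l\Big\|<\tfrac12.
\end{equation}
Let $N$ be large, and use the notation of Section~\ref{sec:family}. For $z\in Z$, let $\pi_z$ be the representation of $C(Y)\rtimes G$ on $\ell^2(G)$ given by
$$(\pi_z(f)\zeta)(g)=f(g.y_z)\zeta(g),\qquad(\pi_z(\lambda_h)\zeta)(g)=\zeta(h^{-1}g).$$
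Put $\chi'=\max\{\chi_r-\frac12,0\}$.

Let $n$ be the number of $E_{r-1}$-orbits in $S$. Label the orbits in $S'$ by distinct complex numbers, and evaluate the polynomials of degree less than $\lceil n/2\rceil$ at these labels. This gives a space $L$ of $E_{r-1}$-invariant functions supported on $S'$, with $\dim_\C L=\lceil n/2\rceil$. Each non-zero $\zeta\in L$ vanishes on fewer than $n/2$ of the orbits in $S'$. By Lemma~\ref{lm:family}~(iii), at least $5n/8$ of these orbits contain an element $g$ with $\chi_r(g.y_z)=1$. Hence
\begin{equation} \label{eq:nonzero}
\pi_z(\chi')\zeta\ne0\quad\text{for all }z\in Z\text{ and }\zeta\in L\setminus\{0\}.
\end{equation}

Let $H$ be the space of functions $\eta\colon S\to\C$ with $\eta(sg)=-\eta(g)$, and put $V=H^m$. Let $\Gamma=\{\pm1\}\times E_{r-1}$ act on $V$ and on $L$ by signs and right translations, and on $Z$ through $E_{r-1}$. Then $V^\Gamma=0$. For $N$ large, the formula
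$$\Psi(\zeta,z)=\big(\pi_z(1_r\,p_-\,v_l\,\chi')\zeta\big)_{l=1}^m$$
gives functions supported in $T_N$, and it involves local functions only at points $g.y_z$ with $g\in T_N^\circ$. By \eqref{eq:local}, and since left and right translations commute, it defines a continuous $\Gamma$-map
$$\Psi\colon(L\setminus\{0\})\times Z_r\times\dots\times Z_N\to V.$$

We check the hypotheses of Lemma~\ref{lm:BU} for the chain $E_{r-1}\supseteq\dots\supseteq E_N$. For $j\ge r$ we have $\dim_\R V^{E_j}\le2m|T_N|/|E_j|$, so Lemma~\ref{lm:connected} applies. An $E_{r-1}$-invariant element of $H$ vanishes on $S'$ by \eqref{eq:s}. Therefore
$$\dim_\C V^{E_{r-1}}\le m\,2^{-r-2}\,n<n/2\le\dim_\C L,$$
so $L\setminus\{0\}$ also has the required connectivity. Thus $\Psi$ has a zero $(\zeta,z)$.

The vector $\eta=\pi_z(\chi')\zeta$ is non-zero by \eqref{eq:nonzero}. Since $x_-=\chi_r1_rp_-$, we have $\pi_z(x_-v_l)\eta=0$ for all $l$. On the other hand, $\pi_z(p_+)\eta=\eta$ by \eqref{eq:s}, and $\chi_r(g.y_z)>\frac12$ on the support of $\eta$. Hence $\langle\pi_z(x_+)\eta,\eta\rangle\ge\frac12\|\eta\|^2$, which contradicts \eqref{eq:Cuntz}.
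\end{proof}

\noindent We can now collect our results.

\begin{theorem} \label{thm:main}
The group $G=\Z/2\wr\Z^2$ admits a free minimal action on a second countable locally compact non-compact Hausdorff space $X$ such that:
\begin{enumerate}
\item $X$ carries an invariant probability measure, and $X^+$ has topological entropy zero and mean dimension zero.
\item $X$ has neither the uniform Rokhlin property nor the small boundary property.
\item $X^+$ does not embed in the shift on $([0,1]^d)^G$ for any $d$.
\item $C_0(X)\rtimes G$ is simple, separable and nuclear, and it has a tracial state, but its Cuntz semigroup does not have $n$-comparison for any $n$. In particular, it is not $\cZ$-stable and it has infinite nuclear dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be as in Definition~\ref{def:X}. It is free, minimal and non-compact by Propositions~\ref{prop:free} and \ref{prop:minimal}. Part (i) follows from Propositions~\ref{prop:entropy} and \ref{prop:invisible}, and (ii) and (iii) are Corollaries~\ref{cor:Rokhlin} and \ref{cor:embedding}.

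(iv). The crossed product is nuclear since $G$ is amenable, and it is simple by \cite{AS}. An invariant probability measure defines a tracial state. Given $n$, apply Proposition~\ref{prop:Cuntz} with $m=2(n+1)$. Then $(k+1)\langle x_+\rangle\le k\cdot2\langle x_-\rangle$, so $n$-comparison would give $\langle x_+\rangle\le m\langle x_-\rangle$, which is false. The last claim follows from \cite{Ror} and \cite{Rob}.
\end{proof}

\noindent Two questions are left open by our construction.

\begin{question} \label{q1}
Does a countable amenable group admit a free minimal action of mean dimension zero on a \emph{compact} metrizable infinite space whose crossed product is not $\cZ$-stable?
\end{question}

\noindent Our method does not answer this. Lemma~\ref{lm:connected} depends on allowing the vectors to vanish on arbitrarily large tiles, and the resulting limit points in $Y\setminus X$ are exactly the ones that we have to discard.

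\begin{question}
Which amenable groups admit an action as in Theorem~\ref{thm:main}? Does the lamplighter group $\Z/2\wr\Z$?
\end{question}

\noindent The proof of Lemma~\ref{lm:support} uses that the frame of a square is connected, and this has no analogue for intervals.

\end{document}
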